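\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheoremstyle{intro}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{intro}
\newtheorem{thm-intro}{Theorem}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rn}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}

\title[Twistor lifts of harmonic surfaces in the Cayley plane]{Twistor lifts of harmonic surfaces in the Cayley plane by a dimension count}
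\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Correia, Pacheco and Svensson that weakly conformal harmonic maps from a Riemann surface into the Cayley plane $\Oc P^2=F_4/\Spin(9)$ lift to $J_2$-holomorphic maps into the flag manifold $T_4$. The classification of nilpotent orbits, and the case analysis built on it, are replaced by one observation: Clifford multiplication against an isotropic spinor maps $\cn^9$ into an isotropic subspace of $\cn^{16}$, and therefore has a kernel.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary construction of twistor lifts for harmonic maps into the Cayley plane $\Oc P^2=F_4/\Spin(9)$. In the theory of F.E. Burstall and J.H. Rawnsley \cite{BR}, certain flag manifolds fibre over a compact inner symmetric space and carry an almost complex structure $J_2$ whose holomorphic curves project to harmonic maps. The harmonic maps obtained in this way were determined by M. Svensson and J.C. Wood for the classical spaces \cite{SW1} and for $G_2/\SO(4)$ \cite{SW2}. For the Cayley plane, N. Correia, R. Pacheco and M. Svensson \cite[Theorem 4.3]{CPS} proved the following, where $M$ is any Riemann surface and $T_4$ is the $30$-dimensional flag manifold of $F_4$ recalled in \S\ref{sub:fibration}:

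\begin{thm-intro}[\ref{thm:main}]
Every weakly conformal harmonic map $\varphi:M\to\Oc P^2$ has a $J_2$-holomorphic lift $\psi:M\to T_4$.
\end{thm-intro}

Their proof, the only one known to us, first shows by an octonionic matrix computation that the derivative $\varphi_z$ is nilpotent. The Sekiguchi correspondence and Djokovi\'c's classification of real nilpotent orbits then leave two possible orbits. For each of these a lift is built by a separate calculation with the weight spaces of the $26$-dimensional representation of $F_4$.

We need none of these steps. The tangent bundle of $\Oc P^2$ is the spinor bundle of a vector bundle of rank $9$, and a $J_2$-holomorphic lift is a holomorphic field of isotropic lines in the complexification of that bundle which annihilate the spinor $\varphi_z$. Conformality forces the image of $v\mapsto v\cdot\varphi_z$ to be isotropic, so of dimension at most $16/2=8$. As $9>8$, this map has a kernel, and any holomorphic line subbundle of the kernel is a lift. Apart from the standard description of $\Oc P^2$ as a symmetric space, the proof uses only linear algebra and basic facts on holomorphic bundles over Riemann surfaces.

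Several ingredients come from earlier work. T. Friedrich \cite{Fr} described $T_4$ as the twistor space of the $\Spin(9)$-structure of $\Oc P^2$, with a quadric as fibre. Our criterion for $J_2$-holomorphicity, which we prove directly, is a spinor form of the one in \cite[\S3.4]{CPS}; see also \cite{SW2}. The final passage from a holomorphic bundle to a line subbundle is also made in \cite[\S4.1.1]{CPS}. Annihilators of spinors, and their isotropy, go back to Cartan and Chevalley \cite{Ch}, and their dimensions could be extracted from Igusa's classification of spinors \cite{Ig}, which we do not use. Our contribution is the reduction of the lifting theorem to the dimension count.

The plan is the following. Section \ref{se:Cayley} recalls Clifford multiplication on the Cayley plane and contains the dimension count. In Section \ref{se:twistor} we describe $T_4$ and its $J_2$-holomorphic curves in these terms. In Section \ref{se:conformal} we prove the theorem. We then deduce the nilpotency of the derivative as a consequence, and determine all the lifts.

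As to conventions, Riemann surfaces are connected but need not be compact, and $z$ is a local complex coordinate. Products and inner products on a real space $E$ are extended complex bilinearly to its complexification $E^\cn$. A vector $a\in E^\cn$ is \emph{isotropic} if $\langle a,a\rangle=0$, and a subspace is isotropic if all its vectors are. By polarization, such a subspace lies in its own orthogonal complement, so its dimension is at most $\frac12\dim E$.

\section{The Cayley plane}\label{se:Cayley}

In this section we fix a model of $\Oc P^2$ and prove the algebraic lemma behind the theorem. The facts in the next two paragraphs are classical; see \cite[Chapter 14]{Ha} or \cite{Ba}.

Let $\fh_3(\Oc)$ be the Jordan algebra of hermitian $3\times3$ octonionic matrices, with product $a\circ b=\frac12(ab+ba)$. The inner product $\langle a,b\rangle=\frac12\tr(a\circ b)$ satisfies $\langle a\circ b,c\rangle=\langle a,b\circ c\rangle$ and is invariant under the automorphism group $F_4$. The Cayley plane is the $F_4$-orbit of $P_0=\mathrm{diag}(1,0,0)$, whose stabilizer is $K=\Spin(9)$.

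Under $K$ we have $\fh_3(\Oc)=\rn I\oplus\rn P_0\oplus V\oplus S$, where $V$ and $S$ consist, respectively, of the matrices
$$
v=\begin{pmatrix}0&0&0\\0&r&u\\0&u^*&-r\end{pmatrix},\qquad
s=\begin{pmatrix}0&x^*&y^*\\x&0&0\\y&0&0\end{pmatrix}
\qquad(r\in\rn,\ u,x,y\in\Oc).
$$
Here $V\cong\rn^9$ is the vector representation and $S=T_{P_0}\Oc P^2\cong\rn^{16}$ is the spin representation. We write $\fg=\fk\oplus\fm$ for the symmetric decomposition of the Lie algebra of $F_4$, and identify $\fm$ with $S$ by $X\mapsto XP_0$.

\emph{Clifford multiplication} $V\times S\to S$ is the $K$-equivariant map $v\cdot s=2\,v\circ s$. In the coordinates above it reads
$$
(r,u)\cdot(x,y)=(rx+uy,\ u^*x-ry).
$$
Since $\langle v,v\rangle=r^2+|u|^2$ and $u(u^*x)=u^*(ux)=|u|^2x$, it satisfies
\begin{equation}\label{eq:clifford}
v\cdot(v\cdot s)=\langle v,v\rangle s,\qquad \langle v\cdot s,t\rangle=\langle s,v\cdot t\rangle\qquad(v\in V,\ s,t\in S).
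\end{equation}
These polynomial identities persist after complexification. The \emph{annihilator} of $s\in S^\cn$ is
$$
\Ann(s)=\{v\in V^\cn:\ v\cdot s=0\}.
$$

\begin{lemma}\label{le:count}
If $s\in S^\cn$ is non-zero and isotropic, then $\Ann(s)$ is non-zero and isotropic.
\end{lemma}

\begin{proof}
By \eqref{eq:clifford}, $\langle v\cdot s,v\cdot s\rangle=\langle v,v\rangle\langle s,s\rangle=0$ for all $v\in V^\cn$. Thus the image of $v\mapsto v\cdot s$ is isotropic in $S^\cn\cong\cn^{16}$, and has dimension at most $8$. As $\dim V^\cn=9$, the kernel is non-zero. If $v\cdot s=0$, then $\langle v,v\rangle s=v\cdot(v\cdot s)=0$, so $v$ is isotropic.
\end{proof}

\section{The twistor space $T_4$}\label{se:twistor}

In this section we express harmonicity and $J_2$-holomorphicity in terms of $V$ and $S$.

\subsection{Harmonic maps into $\Oc P^2$}

Given a smooth map $\varphi:M\to\Oc P^2$, let $V_\varphi$ and $S_\varphi$ be the pull-backs of $F_4\times_KV^\cn$ and $F_4\times_KS^\cn=T^\cn\Oc P^2$. Both carry the canonical connection $\nabla$, which on $S_\varphi$ is the pull-back of the Levi-Civita connection \cite[Chapter 1]{BR}. If locally $\varphi=FK$, with $F$ a map into $F_4$, and $\theta=F^{-1}\dd F=\theta_\fk+\theta_\fm$, then
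\begin{equation}\label{eq:frame}
\dd\varphi=[F,\theta_\fm],\qquad \nabla[F,f]=[F,\dd f+\theta_\fk f].
\end{equation}

By the Koszul--Malgrange theorem \cite{KM}, a complex vector bundle with connection over $M$ has a holomorphic structure whose holomorphic sections are those killed by $\nabla_{\bar z}$. We give $V_\varphi$ and $S_\varphi$ these structures. Being $K$-equivariant, Clifford multiplication induces a parallel, hence holomorphic, map $V_\varphi\otimes S_\varphi\to S_\varphi$.

Put $\varphi_z=\dd\varphi(\partial_z)$. The map $\varphi$ is \emph{harmonic} when $\nabla_{\bar z}\varphi_z=0$, and \emph{weakly conformal} when $\langle\varphi_z,\varphi_z\rangle=0$.

\subsection{The canonical fibration}\label{sub:fibration}

Let $\ft$ be a maximal torus of $\fk$, and let $0,\pm e_1,\dots,\pm e_4$ be the weights of $V^\cn$. The roots of $\fg$ are the roots $\pm e_i$, $\pm e_i\pm e_j$ of $\fk$ together with the weights $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of $S^\cn$. The usual simple roots, numbered as in \cite{CPS}, are
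$$
\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
$$
The \emph{canonical element} attached to $\alpha_4$ is the $\xi\in\ft$ with $\alpha_j(\xi)=\ii\,\delta_{j4}$; equivalently,
$$
e_1(\xi)=2\ii,\qquad e_2(\xi)=e_3(\xi)=e_4(\xi)=0.
$$
For $E=V,S,\fg$, let $E_j$ be the eigenspace of $\xi$ on $E^\cn$ with eigenvalue $j\ii$. Then $\overline{E_j}=E_{-j}$, and indices add under Clifford multiplication and under the action of $\fk^\cn$. From the weights we read off
$$
V^\cn=V_{-2}\oplus V_0\oplus V_2,\qquad
S^\cn=S_{-1}\oplus S_1,\qquad
\fk^\cn=\fg_{-2}\oplus\fg_0\oplus\fg_2,
$$
where $V_2$ is an isotropic line, $V_0=(V_2\oplus V_{-2})^\perp$, and $S_{\pm1}$ is identified with $\fg_{\pm1}$.

By definition \cite{BR,CPS}, $T_4=F_4/H$, where $H$ is the centralizer of $\xi$, and $J_2$ is the invariant almost complex structure given at the identity coset by
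\begin{equation}\label{eq:J2}
T^{1,0}_{J_2}T_4=\fg_1\oplus\fg_{-2}.
\end{equation}
As the centralizer of a torus, $H$ is connected. Its complexified Lie algebra is $\fg_0$, so $H\subset K$. The \emph{canonical fibration} $T_4\to\Oc P^2$ is the map $gH\mapsto gK$.

\begin{lemma}\label{le:base}
With this notation,
\begin{enumerate}
\item[(i)] $\{k\in K:\ kV_2=V_2\}=H$;
\item[(ii)] $\{s\in S^\cn:\ V_2\cdot s=0\}=S_1$;
\item[(iii)] $\{Y\in\fk^\cn:\ YV_2\subseteq V_2\}=\fg_0\oplus\fg_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\fk=\mathfrak{so}(V)$, an element of $K$ centralizes $\xi$ exactly when it preserves each $V_j$. If it preserves $V_2$, then it also preserves $V_{-2}=\overline{V_2}$ and $V_0=(V_2\oplus V_{-2})^\perp$.

(ii) Let $v$ span $V_2$. We have $v\cdot S_1\subseteq S_3=0$, and likewise $\bar v\cdot S_{-1}=0$. An element of $S_{-1}$ killed by $v$ is therefore killed by the non-zero real vector $v+\bar v$, and so vanishes by \eqref{eq:clifford}.

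(iii) The subalgebra $\fg_0\oplus\fg_2$ preserves $V_2$ because $V_4=0$. If $Y\in\fg_{-2}$ preserves $V_2$, then $YV_2\subseteq V_2\cap V_0=0$, and also $YV_{-2}=0$. As $Y$ is skew, its image lies in $(V_2\oplus V_{-2})^\perp=V_0$. But this image is $YV_0\subseteq V_{-2}$, so $Y=0$.
\end{proof}

\subsection{Twistor lifts}

The isotropic lines of $V^\cn$ correspond to the oriented planes of $V$, so $K$ permutes them transitively. By Lemma \ref{le:base}(i), the map $gH\mapsto[g,V_2]$ therefore identifies $T_4$ with the bundle of isotropic lines in $F_4\times_KV^\cn$. Hence a lift $\psi:M\to T_4$ of a smooth map $\varphi:M\to\Oc P^2$ is the same as an isotropic line subbundle $\ell\subset V_\varphi$.

\begin{proposition}\label{pr:criterion}
The lift $\psi$ is $J_2$-holomorphic if and only if $\ell\cdot\varphi_z=0$ and $\ell$ is a holomorphic subbundle of $V_\varphi$.
\end{proposition}

\begin{proof}
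Locally, write $\psi=FH$, so that $\varphi=FK$ and $\ell=[F,V_2]$. By \eqref{eq:J2}, $\psi$ is $J_2$-holomorphic exactly when $\theta(\partial_z)\in\fg_{-2}\oplus\fg_0\oplus\fg_1$. Separating the components in $\fm^\cn$ and $\fk^\cn$, and conjugating the latter, this becomes
$$
\theta_\fm(\partial_z)\in S_1\qquad\text{and}\qquad\theta_\fk(\partial_{\bar z})\in\fg_0\oplus\fg_2.
$$
By \eqref{eq:frame} and Lemma \ref{le:base}(ii), (iii), the first condition says that $\ell\cdot\varphi_z=0$, and the second that $\nabla_{\bar z}$ preserves $\ell$.
\end{proof}

\section{Weakly conformal harmonic maps}\label{se:conformal}

We shall use two standard facts about holomorphic vector bundles over a Riemann surface.
\begin{enumerate}
\item[(A)] \emph{The kernel of a holomorphic bundle map agrees, off a discrete set, with a holomorphic subbundle.} This is ``filling out zeros'' \cite[Proposition 2.2]{BW}. Indeed, by the Smith normal form, near any point there are holomorphic frames in which the map is diagonal with entries $z^{k_1},\dots,z^{k_r},0,\dots,0$.
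\item[(B)] \emph{A holomorphic bundle of positive rank has a holomorphic line subbundle.} Indeed, whether or not the surface is compact, the bundle has a meromorphic section $\eta\not\equiv0$ \cite[\S\S29--30]{Fo}. Locally $\eta=z^k\eta_0$ with $\eta_0$ holomorphic and nowhere zero, and the sections $\eta_0$ span a line subbundle.
\end{enumerate}

\subsection{$J_2$-lifts}

\begin{theorem}\label{thm:main}
Every weakly conformal harmonic map $\varphi:M\to\Oc P^2$ has a $J_2$-holomorphic lift $\psi:M\to T_4$.
\end{theorem}

\begin{proof}
A constant map has a constant lift, so let $\varphi$ be non-constant. By harmonicity, $\varphi_z\,\dd z$ is holomorphic. Hence its zeros are isolated, and
$$
V_\varphi\to S_\varphi\otimes T^*_{1,0}M,\qquad v\mapsto(v\cdot\varphi_z)\,\dd z,
$$
is a holomorphic bundle map. Let $N\subseteq V_\varphi$ be the holomorphic subbundle obtained from its kernel by (A).

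Off a discrete set we have $\varphi_z\neq0$ and $N=\Ann(\varphi_z)$. Since $\varphi_z$ is isotropic, Lemma \ref{le:count} shows that $N$ has positive rank and is isotropic there. By continuity, $N$ is isotropic and $N\cdot\varphi_z=0$ on all of $M$. By (B), $N$ has a holomorphic line subbundle $\ell$, and by Proposition \ref{pr:criterion} this is a $J_2$-holomorphic lift of $\varphi$.
\end{proof}

\subsection{Nilconformality and the set of lifts}

We end with two complements, neither of which was needed above. The first is \cite[Proposition 4.2]{CPS}, the starting point of the original proof.

The involution $\sigma=\exp(\pi\xi)$ acts as $1$ on $\fk$ and as $-1$ on $\fm$. Regard $\varphi$ as a map into $F_4$ through the Cartan embedding $gK\mapsto g\sigma g^{-1}$, and put $A^\varphi_z=\frac12\varphi^{-1}\partial_z\varphi$. One calls $\varphi$ \emph{nilconformal} if $A^\varphi_z$ is nilpotent.

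\begin{proposition}
If $\varphi:M\to\Oc P^2$ is weakly conformal and harmonic, then $(A^\varphi_z)^5=0$ on $\fh_3(\Oc)^\cn$.
\end{proposition}

\begin{proof}
Write a $J_2$-holomorphic lift locally as $FH$. Differentiating $F\sigma F^{-1}$ gives $A^\varphi_z=-\Ad F(\theta_\fm(\partial_z))\in\Ad F(\fg_1)$. The eigenvalues of $\xi/\ii$ on $\fh_3(\Oc)^\cn$ are $-2,-1,0,1,2$, and an element of $\fg_1$ raises them by $1$.
\end{proof}

For the second, regard $\varphi$ as a map into $\fh_3(\Oc)$, and $V_\varphi$, $S_\varphi$ as subbundles of $M\times\fh_3(\Oc)^\cn$ through $[g,a]\mapsto ga$. Then $\varphi_z$ is the ordinary derivative of a matrix-valued function. The ranks $1$ and $4$ found below are those which occur in the two cases of \cite[\S4.1]{CPS}.

\begin{proposition}
Let $\varphi:M\to\Oc P^2$ be non-constant, weakly conformal and harmonic. Its $J_2$-holomorphic lifts into $T_4$ are exactly the holomorphic line subbundles of the bundle $N$ above. Moreover:
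\begin{enumerate}
\item[(i)] if $\varphi_z\circ\varphi_z\not\equiv0$, the lift is unique, and is spanned by $\varphi_z\circ\varphi_z$ wherever this is non-zero;
\item[(ii)] if $\varphi_z\circ\varphi_z\equiv0$, then $N$ has rank $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{pr:criterion}, any $J_2$-holomorphic lift lies in $N$ off a discrete set, hence everywhere. This gives the first assertion, and it remains to find $\Ann(s)$ for $s\neq0$ isotropic.

Take any line in $\Ann(s)$. It is isotropic, so after acting by $K$ we may assume that it is $V_2$. Then $s\in S_1$ by Lemma \ref{le:base}(ii), so $s\circ s$ lies in the $2\ii$-eigenspace of $\xi$ on $\fh_3(\Oc)^\cn$, which is $V_2$. Thus every line in $\Ann(s)$ contains $s\circ s$, and (i) follows.

Suppose now that $s\circ s=0$, still with $s\in S_1$, and let $v$ span $V_2$. By the conjugate of Lemma \ref{le:base}(ii), $\bar v$ maps $S_1$ injectively into $S_{-1}=\overline{S_1}$. Hence the symmetric form $b(t,t')=\langle\bar v\cdot t,t'\rangle$ on $S_1\cong\cn^8$ is non-degenerate. Also $b(s,s)=2\langle\bar v,s\circ s\rangle=0$. By the polarization of \eqref{eq:clifford}, every $w\in V_0$ anticommutes with $\bar v$, so
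$$
b(w\cdot s,w\cdot s)=-\langle w,w\rangle\,b(s,s)=0.
$$
Therefore $\dim(V_0\cdot s)\leq4$, and $\Ann(s)$ contains $V_2$ together with a subspace of $V_0$ of dimension $7-4=3$. Being isotropic in $\cn^9$, it has dimension exactly $4$.
\end{proof}

\end{document}
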